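\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Secant varieties and gonality]{Hodge filtrations on secant varieties and the gonality of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
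\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the Hodge filtrations on the intersection complex and on the local cohomology of the higher secant varieties of a smooth projective curve. We determine their generation levels for embeddings of large degree, where the answer involves the gonality, and for canonical embeddings. This solves a problem of Chen, Dirks, Olano, and Raychaudhury.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, embedded in a projective space $\bP$ by the complete linear system of a line bundle $L$. The $k$-th secant variety $\sigma_k\subset\bP$ is the union of the linear spans of the effective divisors of degree $k$ on $C$. We say that $L$ \emph{separates $r$ points} if $H^0(C,L)\to H^0(L|_D)$ is surjective for every effective divisor $D$ of degree $r$. Assume that $L$ separates $2k$ points and that $\sigma_k\ne\bP$. Then $\dim\sigma_k=2k-1$, and we write $q$ for the codimension of $\sigma_k$. Saito's theory attaches to $\sigma_k$ two filtered left $\cD_{\bP}$-modules
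$$
\IC^H_{\sigma_k}(-q)\subset\cH^q_{\sigma_k}(\cO_{\bP}),
$$
the intersection complex and the local cohomology. Each Hodge filtration is obtained from finitely many of its steps by applying differential operators. The following invariant counts the steps that are needed (cf.~\cite{saito09} and \cite{mp-local}).

\begin{defn}[Generation level]
Let $(\cM,F)$ be a left $\cD_X$-module with a good filtration on a smooth variety $X$. Its \emph{generation level} $\gl(\cM)$ is the least integer $\ell\ge0$ such that $F_{\ell+p}\cM=F_p\cD_X\cdot F_\ell\cM$ for every $p\ge0$. We define $\gl_x(\cM)$ in the same way with the stalks at $x\in X$.
\end{defn}

Chen, Dirks, Olano, and Raychaudhury studied the two modules above in \cite{cdor}. They asked for the generation levels when $k\ge3$ and $L$ is sufficiently positive (see \cite[Problem 6.1]{cdor}). The next theorem, which follows from the local statements in Section \ref{sec-main}, gives the answer. Here $\gon(C)$ is the least degree of a nonconstant morphism $C\to\bP^1$.

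\begin{thm}[cf.~Theorem \ref{main} and Theorem \ref{main3}]\label{intro1}
For every $C$ and every $k\ge1$, there is an integer $d_0$ with the following property. If $\deg L\ge d_0$, then
$$
\gl\bigl(\IC^H_{\sigma_k}(-q)\bigr)=\max\{0,\,k-1-\gon(C)\}
$$
and
$$
\gl\bigl(\cH^q_{\sigma_k}(\cO_{\bP})\bigr)=
\begin{cases}
k-1&\text{if }g\ge1,\\
\max\{0,\,k-2\}&\text{if }g=0.
\end{cases}
$$
When $g=0$, we can take $d_0=2k$.
\end{thm}

Thus the Hodge filtration on the intersection complex recovers the gonality of $C$ once $k\ge\gon(C)+2$. In fact, we compute the number of generators of the intersection complex in every level and at every point. For $g\ge1$, our $d_0$ comes from Fujita's vanishing theorem and is not explicit. It is needed only for the first formula.

The canonical embedding is the subject of \cite[Problem 6.2]{cdor}. We note that $\omega_C$ separates $2k$ points if and only if $\gon(C)>2k$. The result in this case shows that the first formula in Theorem \ref{intro1} requires an assumption on the degree.

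\begin{thm}[cf.~Theorem \ref{main2} and Theorem \ref{main3}]\label{intro2}
Assume that $L=\omega_C$ and that $\gon(C)>2k$. Then
$$
\gl\bigl(\IC^H_{\sigma_k}(-q)\bigr)=\gl\bigl(\cH^q_{\sigma_k}(\cO_{\bP})\bigr)=k-1.
$$
\end{thm}

The rational normal curve of degree $2k$ gives the following special case of our results.

\begin{cor}[cf.~Example \ref{hankel}]\label{intro3}
Let $Z\subset\bC^{2k+1}$ be the zero locus of the Hankel determinant $\det(x_{r+s})_{0\le r,s\le k}$, where $k\ge1$. Then the Hodge filtration on $\cO(*Z)$ has generation level $k-1$. For $j\ge1$, the number of generators of level $j$ at the origin is the Narayana number
$$
\frac1k\binom kj\binom k{j+1}.
$$
\end{cor}

Let us mention earlier work. The resolution of $\sigma_k$ by the secant bundle, with the conormal bundles of its fibers, was studied by Bertram \cite{bertram} and by Ein, Niu, and Park \cite{enp}. Brogan \cite{brogan} used the semismallness of this resolution to compute the intersection cohomology, and showed that $\sigma_k$ is a rational homology manifold when $g=0$. For the Hodge theory of $\sigma_2$, and for the structure of the local cohomology of $\sigma_k$, see \cite{ors} and \cite{cdor}. We include the arguments for the parts of this background that we use. Generation levels for the generic determinant were computed by Perlman and Raicu \cite{pr} with representation theory. The idea of detecting the gonality by Serre vanishing on a symmetric product is due to Ein and Lazarsfeld \cite{el}, who used it for syzygies. For syzygies of secant varieties, see \cite{ckp}.

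\begin{say}[Outline of the proof of Theorem \ref{intro1}]
We pass to the affine cone over $\sigma_k$ and its semismall resolution $\pi\colon B\to\bA$. The generators of level $j$ of $\pi_*\bQ^H_B[2k]$ form the coherent sheaf $R^j\pi_*\Omega_B^{2k-j}$. Every fiber of $\pi$ is a symmetric product $C_m$. By a vanishing theorem (Theorem \ref{vanishing}), the corresponding fiber of this sheaf is
$$
H^j(C_m,\omega_{C_m}\otimes\Wedge^{m-j}E)
$$
for a tautological bundle $E$. We subtract the contribution of the smaller secant varieties. What remains is measured by the $j$-th symmetric power of the sheaf of relative differentials of the Abel--Jacobi map of $C_{m-j}$. For $j\ge1$, this sheaf is nonzero exactly when $m-j\ge\gon(C)$. For the local cohomology, we resolve the extension by zero of the constant sheaf on the open stratum and keep track of Hodge types.
\end{say}

The paper is arranged as follows. Section \ref{sec-pre} recalls symmetric products and secant bundles. Section \ref{sec-gen} expresses generation levels by graded de Rham complexes. In Section \ref{sec-hodge}, we describe the Hodge modules on secant cones. Section \ref{sec-van} contains the vanishing and nonvanishing theorems on symmetric products. The main theorems are proved in Section \ref{sec-main}, and Section \ref{sec-ex} gives examples.

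\begin{notation}
All varieties are defined over $\bC$. We put $K=\omega_C$. For a coherent sheaf $\cG$ and a point $v$, we put $\cG(v)=\cG\otimes\bC(v)$. We often omit pull-backs by projections. The cohomology objects of a complex $M$ of mixed Hodge modules are denoted by $H^tM$, and direct images of such complexes are derived.
\end{notation}

\section{Preliminaries}\label{sec-pre}

\begin{say}[Symmetric products]\label{sym}
Let $C_m$ be the $m$-th symmetric product of $C$, so that $C_0$ is a point. Let $A$ be a line bundle on $C$. We write $E_{m,A}$ for the vector bundle on $C_m$ with fiber $H^0(A|_D)$ at $D$, and we put $N_{m,A}=\det E_{m,A}$. If $A$ separates $m$ points, then we define $M_{m,A}$ by
$$
0\longrightarrow M_{m,A}\longrightarrow H^0(A)\otimes\cO_{C_m}\longrightarrow E_{m,A}\longrightarrow0.
$$
The line bundle $A^{\boxtimes m}$ on $C^m$ descends to a line bundle $A^{(m)}$ on $C_m$. Let $\rho\colon C_b\times C_c\to C_{b+c}$ be the addition map, and let $\Delta_{b,c}\subset C_b\times C_c$ be the divisor of pairs with a common point. We use the following standard facts (see \cite{acgh}, \cite{el}, and \cite{enp}).
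\begin{itemize}
\item[(a)] We have $\Omega^1_{C_m}\simeq E_{m,K}$. Here the section of $E_{m,K}$ defined by $s\in H^0(K)$ corresponds to the one-form on $C_m$ induced by $s$. In particular, $\omega_{C_m}\simeq N_{m,K}$.
\item[(b)] We have $N_{m,A\otimes A'}\simeq N_{m,A}\otimes A'^{(m)}$ and
$$
\rho^*N_{b+c,A}\simeq(N_{b,A}\boxtimes N_{c,A})(-\Delta_{b,c}).
$$
The restriction of $\cO(\Delta_{b,c})$ to $\{D\}\times C_c$ is $\cO(D)^{(c)}$.
\item[(c)] If $H^1(A)=0$, then $H^0(C_m,N_{m,A})=\Wedge^mH^0(A)$ and $H^t(C_m,N_{m,A})=0$ for every $t>0$.
\item[(d)] The numerical classes of $A^{(m)}$ and $N_{m,A}$ are $(\deg A)x$ and $(\deg A-g-m+1)x+\theta$, where $x$ is ample and $\theta$ is nef. Hence $N_{m,A}$ is ample if $\deg A\ge g+m$.
\end{itemize}
\end{say}

The next lemma is also well known.

\begin{lem}\label{wedge}
Let $A$ be a line bundle on $C$.
\begin{itemize}
\item[(i)] For $\rho\colon C_b\times C_{m-b}\to C_m$, we have $\rho_*(N_{b,A}\boxtimes\cO)\simeq\Wedge^bE_{m,A}$.
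\item[(ii)] If $\deg A\ge2g-1+m$, then, for $\pr_1\colon C_m\times C_c\to C_m$, we have
$$
R\pr_{1*}\bigl((\cO\boxtimes N_{c,A})(-\Delta_{m,c})\bigr)\simeq\Wedge^cM_{m,A}.
$$
\end{itemize}
\end{lem}

\begin{proof}
The restriction map $\rho^*E_{m,A}\to E_{b,A}\boxtimes\cO$ induces a morphism $\Wedge^bE_{m,A}\to\rho_*(N_{b,A}\boxtimes\cO)$. We check analytically locally that it is an isomorphism. So we may replace $C$ with the affine line, with coordinate $z$, and take $A$ to be trivial. The basis elements $z^{n_1}\wedge\dots\wedge z^{n_b}$, $0\le n_1<\dots<n_b<m$, are sent to $s_\lambda\cdot(1\wedge z\wedge\dots\wedge z^{b-1})$. Here $s_\lambda$ runs through the Schur polynomials in $z_1,\dots,z_b$ whose diagrams fit in a $b\times(m-b)$ rectangle. These polynomials are a basis of $\rho_*\cO$. This proves (i).

The line bundle in (ii) restricts to $N_{c,A(-D)}$ on $\{D\}\times C_c$. By \ref{sym} (c), it has no higher direct images, and its direct image is the subbundle of $\Wedge^cH^0(A)\otimes\cO$ with fibers $\Wedge^cH^0(A(-D))$.
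\end{proof}

\begin{say}[Secant cones]\label{cones}
Assume that $L$ separates $2k$ points. We put $V=H^0(C,L)$ and regard $\bA=V^*$ as an affine space. For an effective divisor $D$ of degree at most $2k$, we put $\langle D\rangle=H^0(L|_D)^*\subset\bA$. We consider
$$
B_k=\{(D,v)\in C_k\times\bA\mid v\in\langle D\rangle\}.
$$
It is the total space of $E_{k,L}^*$, and so it is smooth of dimension $2k$. The second projection $\pi_k\colon B_k\to\bA$ is projective. Its image $S_k$ is the affine cone over $\sigma_k$. We have $S_0=\{0\}$, and we put $S_{-1}=\emptyset$ and $U_i=S_i\setminus S_{i-1}$.

If $D_1$ and $D_2$ have degree at most $k$, then $\langle D_1\rangle\cap\langle D_2\rangle$ is the span of their greatest common divisor, because $L$ separates $2k$ points. Therefore, every $v\in S_k$ has a smallest divisor $D_v$ among the effective divisors of degree at most $k$ whose span contains $v$. We have $v\in U_i$ if and only if $\deg D_v=i$.
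\end{say}

\begin{lem}[cf.~\cite{bertram} and \cite{enp}]\label{fiber}
Let $v\in U_i$ with $0\le i\le k$. We put $m=k-i$ and $L_v=L(-2D_v)$. Then the scheme-theoretic fiber $Y=\pi_k^{-1}(v)$ is $D_v+C_m\simeq C_m$. Its conormal bundle $N_Y^*$ fits in an exact sequence
$$
0\longrightarrow M_{m,L_v}\longrightarrow V\otimes\cO_Y\overset{d}{\longrightarrow}N_Y^*\longrightarrow0.
$$
In particular, $N_Y^*\simeq\cO_Y^{\oplus2i}\oplus E_{m,L_v}$.
\end{lem}

\begin{proof}
The description of $Y$ as a set follows from \ref{cones}. We compute the differential of $\pi_k$ at $(D,v)$. Take an injective holomorphic function $z$ and a trivialization of $L$ near $\Supp D$. A nearby point of $B_k$ is given by a monic polynomial $p(z)$ of degree $k$ and a polynomial $a(z)$ of degree less than $k$. Its image in $\bA$ is the functional
$$
s\longmapsto\sum\Res\Bigl(s\,\frac ap\,dz\Bigr).
$$
At $(D,v)$, we write $a/p=a_0/p_0$ in lowest terms. Then $p_0$ is an equation of $D_v$. The first variation of $a/p$ is
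$$
\frac{\dot a\,p_0-a_0\,\dot p}{p\,p_0},\qquad\deg\dot a<k,\quad\deg\dot p<k.
$$
Since $a_0$ and $p_0$ are coprime, the numerator runs through all polynomials of degree less than $k+i$. Thus the image of the differential is $\langle D+D_v\rangle$, which has dimension $k+i=2k-m$. Hence the scheme $Y$ is smooth. Moreover, the kernel of $V\to N_Y^*$ at $D=D_v+D'$ is $H^0(L_v(-D'))$. This gives the exact sequence. The last assertion follows by choosing a complement of $H^0(L_v)$ in $V$.
\end{proof}

By Lemma \ref{fiber} with $k=i$, the morphism $\pi_i$ is an isomorphism over $U_i$. So $U_i$ is smooth and irreducible of dimension $2i$, and $\pi_k^{-1}(U_i)$ with its reduced structure is $U_i\times C_{k-i}$.

\section{Generalities on generation levels}\label{sec-gen}

\begin{say}
Let $M$ be a mixed Hodge module on a smooth variety $X$, and let $(\cM,F)$ be its underlying filtered \emph{right} $\cD_X$-module. We follow the conventions of \cite{saito88} and \cite{saito90}. The complex $\Gr^F_p\DR(M)$ lies in nonpositive degrees. We put
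$$
T_p(M)=\cH^0\Gr^F_p\DR(M)=F_p\cM/(F_{p-1}\cM\cdot F_1\cD_X).
$$
This is a coherent $\cO_X$-module.
\end{say}

\begin{lem}\label{T}
The functors $T_p$ have the following properties.
\begin{itemize}
\item[(i)] $T_p$ is right exact.
\item[(ii)] If $W$ is a polarizable Hodge structure, then
$$
T_p(M\otimes W)\simeq\bigoplus_rT_{p+r}(M)\otimes\Gr_F^rW.
$$
In particular, $T_p(M(-r))\simeq T_{p+r}(M)$.
\item[(iii)] Let $\pi\colon B\to X$ be a projective morphism from a smooth variety of dimension $n$. Assume that $M=\pi_*\bQ_B^H[n]$ is concentrated in degree zero. Then $T_{j-n}(M)\simeq R^j\pi_*\Omega_B^{n-j}$, and $R^t\pi_*\Omega_B^{n-j}=0$ for every $t>j$.
\end{itemize}
\end{lem}

\begin{proof}
Morphisms of mixed Hodge modules are strict for $F$, which gives (i). The statement (ii) follows from the definition. The graded de Rham complex commutes with projective direct images (see \cite[2.3.7]{saito88}). Thus $\Gr^F_{j-n}\DR(M)\simeq R\pi_*\Omega_B^{n-j}[j]$, and we obtain (iii).
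\end{proof}

\begin{say}\label{translate}
Let $\iota\colon Z\hookrightarrow X$ be an irreducible closed subvariety of dimension $n$ and codimension $q$. The module $\cH^q_Z(\cO_X)$ underlies $H^q(\iota_*\iota^!\bQ_X^H[\dim X])$. By duality, the latter is $\cH_Z(-q)$, where
$$
\cH_Z=\bD\bigl(H^0(\bQ_Z^H[n])\bigr)(-n).
$$
Let $M$ be $\IC_Z^H$ or $\cH_Z$. The step $F_j$ of the left module of $M(-q)$ corresponds to the step $F_{j-n}$ of the right module of $M$. Therefore, the generation level at $x$ of the left module of $M(-q)$ is the least $\ell\ge0$ such that
$$
T_{j-n}(M)(x)=0\quad\text{for every }j>\ell.
$$
From now on, we denote this number by $\gl_x(M)$. We call $\dim T_{j-n}(M)(x)$ the \emph{number of generators of level $j$} at $x$.

These numbers do not change when we multiply $X$ and $Z$ by a smooth variety. Since $\bA\setminus\{0\}\to\bP$ is locally a product, we can compute them for $\sigma_k$ on $S_k\setminus\{0\}$.
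\end{say}

\section{Hodge modules on secant cones}\label{sec-hodge}

In this section, $L$ separates $2k$ points. We put
$$
\IC_k=\IC^H_{S_k},\qquad\cP_k=\pi_{k*}\bQ^H_{B_k}[2k],\qquad\cG_{k,j}=R^j\pi_{k*}\Omega_{B_k}^{2k-j}.
$$

\begin{prop}[cf.~\cite{brogan}]\label{decomp}
We have $\cP_k\simeq\bigoplus_{i=0}^k\IC_i(i-k)$. Consequently, $T_{j-2k}(\cP_k)\simeq\cG_{k,j}$ and, for $k\ge1$,
\begin{equation}\label{recursion}
\cG_{k,j}\simeq T_{j-2k}(\IC_k)\oplus\cG_{k-1,j-1}.
\end{equation}
If $v\in U_i$ and $j>k-i$, then $\cG_{k,j}(v)=0$.
\end{prop}

\begin{proof}
The stratum $U_i$ has codimension $2(k-i)$ in $S_k$. Over it, $\pi_k$ is a trivial fibration with irreducible fiber of dimension $k-i$. So $\pi_k$ is semismall and every stratum is relevant. By the decomposition theorem for semismall maps (see \cite{dcm} and \cite{saito88}), the summand of $\cP_k$ with strict support $S_i$ is $\IC_i\otimes H^{2(k-i)}(C_{k-i})$, and there are no other summands. In particular, $\cP_k\simeq\IC_k\oplus\cP_{k-1}(-1)$. Now we apply Lemma \ref{T}. The last assertion holds because $\dim\pi_k^{-1}(v)=k-i$.
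\end{proof}

\begin{lem}[Base change]\label{basechange}
We use the notation of Lemma {\rm\ref{fiber}}. Let $0\le j\le m$. Assume that
$$
H^t\bigl(Y,\Omega_{B_k}^{2k-j}|_Y\otimes\Wedge^cM_{m,L_v}\bigr)=0
$$
for every $t>j$ and $1\le c\le m$. Then $\cG_{k,j}(v)\simeq H^j(Y,\Omega_{B_k}^{2k-j}|_Y)$. In particular, this always holds for $j=m$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the Koszul complex on $B_k$ of the functions $s-v(s)$, $s\in V$. They generate the ideal of the smooth subvariety $Y$. Locally, we can choose a frame of $V\otimes\cO_{B_k}$ such that part of it maps to a regular sequence and the rest maps to zero. By Lemma \ref{fiber}, we get $\cH^{-c}(\mathcal K)\simeq\Wedge^cM_{m,L_v}$. The projection formula gives a spectral sequence
$$
E_2^{t,-c}=H^t\bigl(Y,\Omega_{B_k}^{2k-j}|_Y\otimes\Wedge^cM_{m,L_v}\bigr)
\Longrightarrow H^{t-c}\bigl(R\pi_{k*}\Omega_{B_k}^{2k-j}\otimes^L\bC(v)\bigr).
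$$
By Lemma \ref{T} (iii), the abutment in degree $j$ is $\cG_{k,j}(v)$. For $c\ge1$, the terms $E_2^{j+c,-c}$ and $E_2^{j+c+1,-c}$ vanish, by assumption if $c\le m$ and by dimension if $c>m$. Hence the abutment in degree $j$ is $E_2^{j,0}$.
\end{proof}

\begin{say}[The extension by zero]\label{resolution}
For $0\le\ell\le k$, we consider the finite morphism
$$
\nu_\ell\colon B_{k-\ell}\times C^\ell\longrightarrow B_k,\qquad
((D,v),x_1,\dots,x_\ell)\longmapsto(D+x_1+\dots+x_\ell,v).
$$
Let $\cS_\ell$ be the direct summand of $\nu_{\ell*}\bQ^H$ on which the symmetric group acts by the sign. Its stalk at $(D,v)$ is the space of alternating functions on the $\ell$-th power of the finite set $\Supp(D-D_v)$. This set is empty exactly on $\pi_k^{-1}(U_k)\simeq U_k$. We write $u\colon U_k\hookrightarrow B_k$ for the open immersion.

Adding one of the points $x_t$ to $D$ gives $\ell+1$ morphisms $B_{k-\ell-1}\times C^{\ell+1}\to B_{k-\ell}\times C^\ell$. The alternating sums of the pull-backs define a complex
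\begin{equation}\label{cech}
0\longrightarrow u_!\bQ^H_{U_k}\longrightarrow\cS_0\longrightarrow\cS_1\longrightarrow\cdots\longrightarrow\cS_k\longrightarrow0.
\end{equation}
At a point outside $U_k$, its stalk is the augmented cochain complex of a simplex. So \eqref{cech} is exact in the heart of the classical t-structure on complexes of mixed Hodge modules (see \cite[4.6]{saito90}). Thus $u_!\bQ^H_{U_k}$ is a successive extension of the objects $\cS_\ell[-\ell]$.

Let $W_\ell^r$ be the sign part of $H^r(C^\ell,\bQ)$. By the K\"unneth formula, we have
\begin{equation}\label{terms}
H^t\bigl(\pi_{k*}\cS_\ell[2k-\ell]\bigr)\simeq\cP_{k-\ell}\otimes W_\ell^{\ell+t},
\end{equation}
which is pure of weight $2k-\ell+t$. Since $\dim S_{k-1}=2k-2$, the complex $\bQ^H_{S_{k-1}}[2k]$ lies in degrees at most $-2$. Therefore,
\begin{equation}\label{top}
H^0\bigl(\bQ^H_{S_k}[2k]\bigr)\simeq H^0\bigl(\pi_{k*}u_!\bQ^H_{U_k}[2k]\bigr).
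\end{equation}
\end{say}

\section{Vanishing and nonvanishing theorems}\label{sec-van}

We first prove the vanishing that makes Lemma \ref{basechange} applicable.

\begin{thm}[Vanishing theorem]\label{vanishing}
Let $A$ be a line bundle on $C$ with $\deg A\ge3g+2m$, and let $0\le a,b,c\le m$. Then
$$
H^t\bigl(C_m,\Omega^a_{C_m}\otimes\Wedge^bE_{m,A}\otimes\Wedge^cM_{m,A}\bigr)=0
$$
for every $t>m-b$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
We reduce the statement to the Kodaira vanishing theorem.

\begin{step}
By Lemma \ref{wedge}, the group in question is the $t$-th cohomology group of the vector bundle
$$
\rho^*\Omega^a_{C_m}\otimes N_{b,A}\otimes N_{c,A}\otimes(\rho\times\mathrm{id})^*\cO(-\Delta_{m,c})
$$
on $C_b\times C_{m-b}\times C_c$. By the Leray spectral sequence for the projection to $C_{m-b}$, it is enough to show that this bundle has no higher cohomology on any fiber $C_b\times\{D'\}\times C_c$. On $C_b\times\{D'\}$, we have
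$$
0\longrightarrow E_{b,K(-D')}\longrightarrow\rho^*\Omega^1_{C_m}\longrightarrow H^0(K|_{D'})\otimes\cO\longrightarrow0.
$$
We put $A'=A(-D')$. It now suffices to prove that
\begin{equation}\label{piece}
\Wedge^rE_{b,K(-D')}\otimes(N_{b,A}\boxtimes N_{c,A'})(-\Delta_{b,c})
\end{equation}
has no higher cohomology on $C_b\times C_c$ for $0\le r\le b$.
\end{step}

\begin{step}
We put $n=b+c$ and $X=C_r\times C_{b-r}\times C_c$. Let $\tau\colon X\to C_n$ be the addition map. By Lemma \ref{wedge} (i) and \ref{sym} (a), (b), the bundle \eqref{piece} is the direct image of the line bundle
$$
\cL=\bigl(\omega_{C_r}\boxtimes\cO(D')^{(b-r)}\boxtimes\cO\bigr)\otimes\tau^*N_{n,A'}
$$
under the finite morphism $X\to C_b\times C_c$.

Let $\mu\colon X'=C_r\times C^{n-r}\to X$ be the natural finite cover. Take a line bundle $A_0$ of degree $2g$ on $C$. We have
$$
\deg(A'\otimes A_0^{-1})\ge3g+2m-(m-b)-2g\ge g+n.
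$$
Hence $N_{n,A'\otimes A_0^{-1}}$ is ample by \ref{sym} (d). The line bundle $\mu^*\cL\otimes\omega_{X'}^{-1}$ is the tensor product of the pull-back of this ample bundle, of $A_0^{(r)}$, and of line bundles of degree at least $2$ on the last $n-r$ factors. So it is ample, and $\mu^*\cL$ has no higher cohomology. Since $\cL$ is a direct summand of $\mu_*\mu^*\cL$, the same is true of $\cL$.\qedhere
\end{step}
\end{proof}

For a line bundle $A$ on $C$ and $b,j\ge0$, we put
$$
\gamma_A(b,j)=\dim H^j\bigl(C_{b+j},\omega_{C_{b+j}}\otimes\Wedge^bE_{b+j,A}\bigr),\qquad\gamma_A(b,-1)=0.
$$

\begin{cor}\label{fiberG}
Assume that $\deg L\ge3g+2k$. Let $v\in U_i$ and $0\le j\le k-i$. Then
$$
\dim\cG_{k,j}(v)=\gamma_{L_v}(k-i-j,j).
$$
\end{cor}

\begin{proof}
We note that $L$ separates $2k$ points and that $\deg L_v\ge3g+2m$, where $m=k-i$. By Lemma \ref{fiber}, we have
\begin{equation}\label{cotangent}
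0\longrightarrow\cO_Y^{\oplus2i}\oplus E_{m,L_v}\longrightarrow\Omega^1_{B_k}|_Y\longrightarrow\Omega^1_Y\longrightarrow0.
\end{equation}
Hence $\Omega_{B_k}^{2k-j}|_Y$ has a filtration with graded pieces
$$
\Wedge^r\cO_Y^{\oplus2i}\otimes\Omega_Y^a\otimes\Wedge^bE_{m,L_v},\qquad(2i-r)+(m-a)+(m-b)=j.
$$
Every nonzero piece satisfies $m-b\le j$. So the assumption of Lemma \ref{basechange} holds by Theorem \ref{vanishing}. The only piece with $m-b=j$ is $\omega_Y\otimes\Wedge^{m-j}E_{m,L_v}$, and it is a quotient of $\Omega_{B_k}^{2k-j}|_Y$. By Theorem \ref{vanishing} with $c=0$, the other pieces have no cohomology in degrees $j$ and $j+1$. Thus
$$
\cG_{k,j}(v)\simeq H^j\bigl(Y,\Omega_{B_k}^{2k-j}|_Y\bigr)\simeq H^j\bigl(Y,\omega_Y\otimes\Wedge^{m-j}E_{m,L_v}\bigr),
$$
as required.
\end{proof}

Let $\Omega_{C_b/\Pic}$ be the sheaf of relative differentials of the Abel--Jacobi map $C_b\to\Pic^b(C)$. It is the cokernel of $H^0(K)\otimes\cO\to E_{b,K}$. Its fiber at $D$ has dimension $h^0(\cO_C(D))-1$. Therefore, it is nonzero if and only if $b\ge\gon(C)$.

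\begin{thm}[Nonvanishing theorem]\label{gonality}
Fix $b,j\ge0$. For every line bundle $A$ of sufficiently large degree, we have
$$
\gamma_A(b,j)-\gamma_A(b,j-1)=h^0\bigl(C_b,\omega_{C_b}\otimes N_{b,A}\otimes\Sym^j\Omega_{C_b/\Pic}\bigr).
$$
If $j\ge1$, then this number is positive if and only if $b\ge\gon(C)$.
\end{thm}

\begin{proof}
The case $j=0$ holds by definition, so we assume that $j\ge1$. By Lemma \ref{wedge} (i) and \ref{sym} (a), (b), we have
\begin{equation}\label{gamma}
\gamma_A(b,j)=h^j\bigl(C_b\times C_j,((\omega_{C_b}\otimes N_{b,A})\boxtimes\omega_{C_j})(-\Delta_{b,j})\bigr).
\end{equation}
We put $\cQ=R^1\pr_{1*}((\cO\boxtimes K)(-\Delta_{b,1}))$. Restriction to $\Delta_{b,1}$ gives an exact sequence
$$
0\longrightarrow\Omega_{C_b/\Pic}\longrightarrow\cQ\longrightarrow\cO_{C_b}\longrightarrow0,
$$
which splits locally. The derivation of $\Sym\cQ$ that extends $\cQ\to\cO_{C_b}$ then gives an exact sequence
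\begin{equation}\label{symseq}
0\longrightarrow\Sym^j\Omega_{C_b/\Pic}\longrightarrow\Sym^j\cQ\longrightarrow\Sym^{j-1}\cQ\longrightarrow0.
\end{equation}

We claim that
$$
R^j\pr_{1*}\bigl((\cO\boxtimes\omega_{C_j})(-\Delta_{b,j})\bigr)\simeq\Sym^j\cQ.
$$
Indeed, $\omega_{C_j}$ is the invariant part of the direct image of $\omega_{C^j}$. By the K\"unneth formula in top degree, the corresponding direct image from $C_b\times C^j$ is $\cQ^{\otimes j}$. The symmetric group acts on it by permuting the factors, because the sign from one-forms cancels the sign from classes of degree one. This proves the claim.

Let $\cG$ be a fixed coherent sheaf on $C_b$. By \ref{sym} (d), Fujita's vanishing theorem (see \cite[Theorem 1.4.35]{laz}), and Castelnuovo--Mumford regularity, $\cG\otimes N_{b,A}$ is globally generated and has no higher cohomology for all $A$ of large degree. We apply this to the twists by $\omega_{C_b}$ of the terms of \eqref{symseq} and of all the direct images of $(\cO\boxtimes\omega_{C_r})(-\Delta_{b,r})$ for $r=j-1,j$. By \eqref{gamma} and the Leray spectral sequence,
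$$
\gamma_A(b,r)=h^0(C_b,\omega_{C_b}\otimes N_{b,A}\otimes\Sym^r\cQ)
$$
for $r=j-1,j$. The formula follows from \eqref{symseq}. The last assertion follows from the global generation.
\end{proof}

In genus zero, no asymptotic argument is needed.

\begin{lem}\label{rational}
Assume that $g=0$ and that $e=\deg A\ge2b+2j$. Then
$$
\gamma_A(b,j)=\binom{e-b-j}{b}\binom{b+j}{j}.
$$
If $j\ge1$, then $\gamma_A(b,j)>\gamma_A(b,j-1)$ if and only if $b\ge1$.
\end{lem}

\begin{proof}
The line bundle in \eqref{gamma} is $\cO(e-2b-j)\boxtimes\cO(-b-j-1)$ on $\bP^b\times\bP^j$. This gives the formula. For $j\ge1$, we get
$$
1-\frac{\gamma_A(b,j-1)}{\gamma_A(b,j)}=\frac{b\,(e-2b-2j+1)}{(b+j)(e-2b-j+1)},
$$
and the last assertion follows.
\end{proof}

\section{Generation levels of secant varieties}\label{sec-main}

We now prove the main results. We state them on the cone $S_k$, with the notation of \ref{cones} and \ref{translate}. Throughout, $k\ge1$, $0\le i\le k$, and $v\in U_i$.

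\begin{thm}\label{main}
Assume that $\deg L\ge3g+2k$. Let $\mu_j(v)$ be the number of generators of level $j$ of $\IC_k$ at $v$.
\begin{itemize}
\item[(1)] We have $\mu_j(v)=0$ for $j>k-i$. For $0\le j\le k-i$ and $b=k-i-j$, we have
$$
\mu_j(v)=\gamma_{L_v}(b,j)-\gamma_{L_v}(b,j-1).
$$
\item[(2)] There is an integer $d_1$, depending only on $C$ and $k$, such that
$$
\mu_j(v)=h^0\bigl(C_b,\omega_{C_b}\otimes N_{b,L_v}\otimes\Sym^j\Omega_{C_b/\Pic}\bigr)
$$
whenever $\deg L\ge d_1$ and $0\le j\le k-i$.
\item[(3)] If $\deg L\ge d_1$ or $g=0$, then
$$
\gl_v(\IC_k)=\max\{0,\,k-i-\gon(C)\}.
$$
\end{itemize}
\end{thm}

\begin{proof}
The vanishing for $j>k-i$ is contained in Proposition \ref{decomp}. For $j\le k-i$, we apply Corollary \ref{fiberG} to $\cG_{k,j}$ and, if $j\ge1$, to $\cG_{k-1,j-1}$. The integer $b$ and the line bundle $L_v$ are the same in both cases. So (1) follows from \eqref{recursion}.

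There are finitely many pairs $(b,j)$ with $b+j\le k$, and $\deg L_v\ge\deg L-2k$. Hence Theorem \ref{gonality} applies to all of them when $\deg L$ is large. This gives (2).

Let $1\le j\le k-i$. By Theorem \ref{gonality}, or by Lemma \ref{rational} when $g=0$, we have $\mu_j(v)>0$ if and only if $k-i-j\ge\gon(C)$. This proves (3).
\end{proof}

Next, we treat canonical curves. The new feature is that $B_k$ is the tangent bundle of $C_k$.

\begin{thm}\label{main2}
Assume that $L=K$ and that $\gon(C)>2k$. Then $\gl_v(\IC_k)=k-i$, and there is exactly one generator of level $k-i$ at $v$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
We put $m=k-i$, $Y=\pi_k^{-1}(v)$, and $E=E_{m,L_v}$. We will prove that
\begin{equation}\label{count}
\dim\cG_{k,m}(v)=m+1.
\end{equation}
The theorem follows from Proposition \ref{decomp} and from \eqref{count} for $k$ and $k-1$. The case $m=0$ of \eqref{count} is clear, so we assume that $m\ge1$.

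By \eqref{cotangent}, we have $\omega_{B_k}|_Y\simeq\det E\otimes\omega_Y$. Lemma \ref{basechange} and Serre duality give
$$
\cG_{k,m}(v)^*\simeq\Hom\bigl(\det E,\Omega^m_{B_k}|_Y\bigr).
$$

\begin{step}[Lower bound]
Let $p\colon B_k\to C_k$ be the projection. We consider the endomorphism
$$
J\colon\Omega^1_{B_k}\longrightarrow\Omega^1_{B_k/C_k}\simeq p^*E_{k,K}\simeq p^*\Omega^1_{C_k}\longrightarrow\Omega^1_{B_k}.
$$
Let $\alpha\colon E\to\Omega^1_{B_k}|_Y$ be the inclusion in \eqref{cotangent}. It sends the section defined by $s\in H^0(K(-2D_v))$ to $ds$. By \ref{sym} (a), $J(ds)$ is the pull-back of the one-form on $C_k$ induced by $s$. Its image in $\Omega^1_Y$ is the one-form on $C_m$ induced by $s$. Thus the composite of $J\alpha$ with $\Omega^1_{B_k}|_Y\to\Omega^1_Y$ is the natural map $E_{m,K(-2D_v)}\to E_{m,K}$, which is generically bijective.

Since $\alpha$ takes values in $N_Y^*$, the map $(\alpha,J\alpha)\colon E\oplus E\to\Omega^1_{B_k}|_Y$ is generically injective. The $m+1$ coefficients of the polynomial $\Wedge^m(\alpha+tJ\alpha)$ in $t$ are nonzero, and they factor through different summands of $\Wedge^m(E\oplus E)$. So they are linearly independent, and $\dim\cG_{k,m}(v)\ge m+1$.
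\end{step}

\begin{step}[Upper bound]
By \eqref{cotangent}, $\Omega^m_{B_k}|_Y$ is a successive extension of the bundles $\Wedge^bE\otimes\Wedge^aE_{m,K}$ with $a+b\le m$. Each one with $a+b=m$ occurs once. It suffices to prove that
$$
\Hom\bigl(\det E,\Wedge^bE\otimes\Wedge^aE_{m,K}\bigr)
$$
is zero if $a+b<m$ and has dimension at most one if $a+b=m$.

Let $\mu\colon C^m\to C_m$ be the quotient map and let $\Delta$ be the sum of the pairwise diagonals. For every line bundle $A$, evaluation gives an injection $\mu^*E_{m,A}\hookrightarrow\bigoplus_t\pr_t^*A$, and $\mu^*N_{m,A}\simeq A^{\boxtimes m}(-\Delta)$. So a homomorphism $\varphi$ as above is determined by its components $\varphi_{I,I'}$, where $I,I'\subset\{1,\dots,m\}$, $|I|=b$, and $|I'|=a$. The component $\varphi_{I,I'}$ is a section of
$$
\cO(\Delta)\otimes\bigotimes_{t\notin I}\pr_t^*L_v^{-1}\otimes\bigotimes_{t\in I'}\pr_t^*K.
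$$
If $t\notin I\cup I'$, then this bundle has degree $m-1-\deg L_v$ on the curves where only the $t$-th coordinate moves. The degree is negative because $h^0(L_v)\ge2m$. Thus $\varphi_{I,I'}=0$ unless $I'$ is the complement of $I$. In particular, $\varphi=0$ if $a+b<m$.

If $I'$ is the complement of $I$, then the bundle is $\cO(\Delta+\sum_{t\in I'}2\,\pr_t^*D_v)$. On a general curve where only one coordinate moves, this divisor is effective of degree at most $m-1+2i<\gon(C)$. Therefore, $\varphi_{I,I'}$, viewed as a rational function, is constant in each variable, and so it is constant. Finally, the symmetric group permutes these components transitively, so one of them determines $\varphi$.\qedhere
\end{step}
\end{proof}

The result for the local cohomology needs no assumption on the degree.

\begin{thm}\label{main3}
Assume that $L$ separates $2k$ points. If $g=0$, then $\cH_{S_k}\simeq\IC_k$. If $g\ge1$, then $\gl_v(\cH_{S_k})=k-i$.
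\end{thm}

\begin{proof}
\setcounter{step}{0}
We put $m=k-i$.

\begin{step}[The case $g=0$, cf.~\cite{brogan}]
The stalk of $\cP_k$ at $v$ has total dimension $\dim H^*(\bP^m)=m+1$. Each of its $m+1$ summands $\IC_r(r-k)$, $i\le r\le k$, has a nonzero stalk at $v$. So the stalk of $\IC_k$ is one-dimensional at every point of $S_k$. Hence the natural morphism $\bQ^H_{S_k}[2k]\to\IC_k$ is an isomorphism. By duality, $\cH_{S_k}\simeq\IC_k$.
\end{step}

In the remaining steps, we assume that $g\ge1$, and we work on $\bA\setminus S_{i-1}$. We put $Q=H^0(\bQ^H_{S_k}[2k])$, so that $\cH_{S_k}=\bD(Q)(-2k)$. Over this open set, $\cS_\ell=0$ for $\ell>m$, and $\cP_i=\IC_i=\bQ^H_{U_i}[2i]$.

\begin{step}[Upper bound]
By \eqref{cech}, \eqref{terms}, and \eqref{top}, $Q$ is a successive extension of subquotients of $\cP_{k-\ell}\otimes W_\ell^\ell$, $0\le\ell\le m$. These subquotients are direct summands, since polarizable pure Hodge modules are semisimple. After dualizing, we see that $\cH_{S_k}$ is a successive extension of direct summands of $\cP_{k-\ell}(-\ell)\otimes W_\ell^\ell$. By Lemma \ref{T} (ii),
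$$
T_{j-2k}\bigl(\cP_{k-\ell}(-\ell)\otimes W_\ell^\ell\bigr)\simeq\bigoplus_{r\ge0}\cG_{k-\ell,\,j-\ell+r}\otimes\Gr_F^rW_\ell^\ell.
$$
If $j>m$, then $j-\ell+r>(k-\ell)-i$, and this sheaf vanishes at $v$ by Proposition \ref{decomp}. By Lemma \ref{T} (i), we obtain $\gl_v(\cH_{S_k})\le m$.
\end{step}

\begin{step}[Lower bound]
We may assume that $m\ge1$. Since $\cS_m$ is the last nonzero term of \eqref{cech}, there is a morphism $\cS_m[-m]\to u_!\bQ^H_{U_k}$ whose cone is a successive extension of the objects $\cS_\ell[-\ell]$, $\ell<m$. It induces
$$
\psi\colon\IC_i\otimes W_m^m\longrightarrow Q.
$$
The kernel of $\psi$ has the form $\IC_i\otimes W'$ for a Hodge substructure $W'\subset W_m^m$. It is pure of weight $2k-m$. By the long exact sequence and \eqref{terms}, it is also a successive extension of subquotients of the modules $\cP_{k-\ell}\otimes W_\ell^{\ell-1}$, $\ell<m$. These have weight $2k-\ell-1$, so only $\ell=m-1$ contributes. The part of $\cP_{i+1}$ with strict support $S_i$ is $\IC_i(-1)$. Thus $W'$ is a subquotient of $W_{m-1}^{m-2}(-1)$, and $\Gr_F^0W'=0$.

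We put $W=W_m^m/W'$. The sign part of $H^{m,0}(C^m)$ is $\Sym^mH^0(K)$, which is nonzero because $g\ge1$. By Hodge symmetry, $\Gr_F^0W\ne0$. Since $\IC_i\otimes W\subset Q$ and $W^*\simeq W(m)$, duality gives a surjection
$$
\cH_{S_k}\longrightarrow\IC_i(-m)\otimes W.
$$
By Lemma \ref{T}, the sheaf $T_{m-2k}(\cH_{S_k})$ surjects onto
$$
T_{-2i}(\IC_i)\otimes\Gr_F^0W\simeq\omega_{U_i}\otimes\Gr_F^0W.
$$
This is nonzero at $v$. Therefore, $\gl_v(\cH_{S_k})\ge m$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{intro1}} and Theorem {\rm\ref{intro2}}]
By \ref{translate}, each generation level on $\bP$ is the maximum of the local generation levels on $S_k\setminus\{0\}=U_1\cup\dots\cup U_k$. In Theorems \ref{main}, \ref{main2}, and \ref{main3}, this maximum is attained for $i=1$.
\end{proof}

\section{Examples}\label{sec-ex}

We end with two examples. The first one gives the values for small $k$.

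\begin{ex}[Small secant varieties]
Assume that $g\ge2$ and that $\deg L$ is sufficiently large. The Hodge filtrations on the intersection complexes of $\sigma_2$ and $\sigma_3$ are generated at level $0$. For $\sigma_4$, the generation level is $1$ if $C$ is hyperelliptic, and it is $0$ otherwise. For $\sigma_5$, it is $2$ if $\gon(C)=2$, it is $1$ if $\gon(C)=3$, and it is $0$ otherwise.

On the other hand, Proposition \ref{decomp} determines the stalks of $\IC_k$ from the cohomology of the symmetric products of $C$. So their Hodge numbers depend only on the genus and the stratum. Thus these local Hodge numbers do not determine the generation level.
\end{ex}

\begin{ex}[Hankel determinants]\label{hankel}
Let $C=\bP^1$ and $L=\cO(2k)$. Classically, $S_k\subset\bC^{2k+1}$ is the hypersurface $Z$ in Corollary \ref{intro3}. The Hodge filtration on $\cH^1_Z(\cO)=\cO(*Z)/\cO$ is the quotient filtration, and $\cO\subset F_0\cO(*Z)$. Hence $\cO(*Z)$ and $\cH^1_Z(\cO)$ have the same number of generators of level $j$ for every $j\ge1$. By Theorem \ref{main3}, Theorem \ref{main} (1), and Lemma \ref{rational}, this number at the origin is
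$$
\binom kj^2-\binom{k+1}{j+1}\binom{k-1}{j-1}=\frac1k\binom kj\binom k{j+1}
$$
for $1\le j\le k$, and it is zero for $j>k$. By Theorem \ref{main} (3), the generation level is $k-1$ at the origin and at most $k-1$ elsewhere. This proves Corollary \ref{intro3}.
\end{ex}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{acgh}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I},
Grundlehren Math. Wiss. \textbf{267}, Springer, 1985.

\bibitem[Be]{bertram}
A.~Bertram,
Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space,
J. Differential Geom. \textbf{35} (1992), 429--469.

\bibitem[Br]{brogan}
D.~Brogan,
Invariants of the singularities of secant varieties of curves, preprint.

\bibitem[CDOR]{cdor}
Q.~Chen, B.~Dirks, S.~Olano, D.~Raychaudhury,
Hodge theory of secant varieties,
preprint (2026), arXiv:2602.04038.

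\bibitem[CKP]{ckp}
J.~Choe, S.~Kwak, J.~Park,
Syzygies of secant varieties of smooth projective curves and gonality sequences, preprint.

\bibitem[dCM]{dcm}
M.~A.~de Cataldo, L.~Migliorini,
The hard Lefschetz theorem and the topology of semismall maps,
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 759--772.

\bibitem[EL]{el}
L.~Ein, R.~Lazarsfeld,
The gonality conjecture on syzygies of algebraic curves of large degree,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 301--313.

\bibitem[ENP]{enp}
L.~Ein, W.~Niu, J.~Park,
Singularities and syzygies of secant varieties of nonsingular projective curves,
Invent. Math. \textbf{222} (2020), 615--665.

\bibitem[L]{laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I},
Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.

\bibitem[MP]{mp-local}
M.~Musta\c{t}\u{a}, M.~Popa,
Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension,
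Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[ORS]{ors}
S.~Olano, D.~Raychaudhury, L.~Song,
Singularities of secant varieties from a Hodge theoretic perspective, preprint.

\bibitem[PR]{pr}
M.~Perlman, C.~Raicu,
Hodge ideals for the determinantal hypersurface,
Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[S1]{saito88}
M.~Saito,
Modules de Hodge polarisables,
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[S2]{saito90}
M.~Saito,
Mixed Hodge modules,
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[S3]{saito09}
M.~Saito,
On the Hodge filtration of Hodge modules,
Mosc. Math. J. \textbf{9} (2009).

\end{thebibliography}

\end{document}
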